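\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Neumann restrictions, dominated convergence\\
and sharp maximal inequalities on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the approximation of an infinite graph by finite subgraphs
with Neumann boundary conditions has an $\ell^p$ majorant. For every graph and
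every exhaustion, the resolvents satisfy a maximal inequality in $\ell^p$ for
$p\ge2$ with the optimal constant $p/(p-1)$. For $p<2$ a majorant need not exist.
The semigroups have an $\ell^2$ majorant for all initial data in the form domain.
This regularity is optimal: even at a fixed time, the statement fails on the
domain of every power of the Laplacian below $1/2$, and there is no $\ell^p$
maximal inequality for any finite $p$.
\end{abstract}

\section{Introduction}
The minimal heat semigroup of a manifold or a graph is the increasing limit of
semigroups with Dirichlet boundary conditions along an exhaustion
\cite{Dod83,KL12}. In particular, the limit is a majorant for all of the
approximations. Neumann restrictions are not ordered in this way. Keller,
M\"unch and Wojciechowski \cite{KMW23} showed that, on graphs, their resolvents
$R_{\alpha,k}$ and semigroups $P_{t,k}$ nevertheless converge strongly in
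$\ell^2$ to those of the Neumann Laplacian $L$. As they point out, this is an
instance of monotone convergence of forms \cite{Kat95}. Strong convergence
controls one subgraph at a time. Here we ask whether all of the approximations
have a common majorant, so that the convergence persists when every vertex is
allowed to choose its own worst subgraph. We know of no earlier result on this
question.

We begin with the resolvents. Without any assumption on the graph or on the
exhaustion, we prove
\[
\Big\|\sup_k|\alpha R_{\alpha,k}f|\Big\|_p\le\frac{p}{p-1}\|f\|_p,
\qquad 2\le p<\infty,
\]
see Theorem~\ref{thm:res}. This turns the strong convergence of \cite{KMW23}
into dominated convergence. The constant is that of Doob's martingale inequality
and is optimal. Unlike Doob's inequality, the estimate breaks down for every
$p<2$. We also bound the size of the error and the number of oscillations along
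the exhaustion, see Theorem~\ref{thm:osc}.

We then turn to the semigroups. For $f$ in the domain $D(Q)=D(L^{1/2})$ of the
Neumann form, Theorem~\ref{thm:sg} gives
\[
\Big\|\sup_k\sup_{t\ge0}e^{-\alpha t}|P_{t,k}f|\Big\|_2^2
\le\|f\|_2^2+\frac1\alpha Q(f).
\]
It follows that the heat kernels converge dominatedly in $\ell^p$ for $p\ge2$.

The last two sections show that these results are sharp, see
Theorem~\ref{thm:opt}. The form domain cannot be replaced by $D(L^\sigma)$ for
any $\sigma<1/2$, even if the time is fixed. Moreover, $\sup_kP_{1,k}f$ can be
bounded away from zero on a set of infinite measure when $f$ is the indicator
function of a set of finite measure. Thus, resolvents and semigroups, which are
interchangeable for strong convergence, behave differently for dominated
convergence.

\section{The Setting}
Our framework is that of \cite{KLW21,KMW23}. Let $X$ be a countable set and
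$m\colon X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $(X,m)$ consists of a
symmetric function $b\colon X\times X\to[0,\infty)$ with zero diagonal and a
function $c\colon X\to[0,\infty)$ such that
\[
\Deg(x)=\frac1{m(x)}\Big(\sum_{y\in X}b(x,y)+c(x)\Big)<\infty,\qquad x\in X.
\]
Graphs are connected but need not be locally finite. Functions are real valued.
We write $\ell^p=\ell^p(X,m)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
refer to $\ell^2$. The finitely supported functions are denoted by $C_c(X)$.

Since only Neumann conditions are studied, we omit the superscript $(N)$ used in
\cite{KMW23}. The \emph{Neumann form} is
\[
Q(f)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2+\sum_{x\in X}c(x)f(x)^2
\]
on $D(Q)=\{f\in\ell^2\mid Q(f)<\infty\}$. Its operator is $L$, and we put
$P_t=e^{-tL}$ and $R_\alpha=(L+\alpha)^{-1}$.

An \emph{exhaustion} is an increasing sequence $(X_k)_{k\ge0}$ of finite
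connected sets with union $X$. Restricting both sums in $Q$ to $X_k$ gives a
form $Q_k$, which makes sense for all functions on $X$ and satisfies
$Q_k\le Q_{k+1}\le Q$. Its operator on $\ell^2(X_k,m)$ is
\[
L_kf(x)=\frac1{m(x)}\sum_{y\in X_k}b(x,y)(f(x)-f(y))+\frac{c(x)}{m(x)}f(x).
\]
The operators $P_{t,k}=e^{-tL_k}$ and $R_{\alpha,k}=(L_k+\alpha)^{-1}$ act on
functions on $X$ by restriction to $X_k$ followed by extension by zero. All of
$P_t$, $P_{t,k}$, $\alpha R_\alpha$ and $\alpha R_{\alpha,k}$ are positivity
preserving contractions on each $\ell^p$. We use the following result to
identify limits.

\begin{theorem}[{\cite[Theorem~3.1]{KMW23}}]\label{thm:KMW}
For every exhaustion, $R_{\alpha,k}\to R_\alpha$ and $P_{t,k}\to P_t$ strongly
in $\ell^2$ for all $\alpha>0$ and $t\ge0$.
\end{theorem}

For $p<\infty$, we say that functions $f_k\in\ell^p$ converge
\emph{dominatedly} to $f$ in $\ell^p$ if
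\[
\Big\|\sup_{l\ge k}|f_l-f|\Big\|_p\to0\qquad\text{as }k\to\infty.
\]
By Lebesgue's theorem, this holds if and only if $f_k\to f$ pointwise and
$\sup_k|f_k|\in\ell^p$.

We will also need a comparison principle. If $S\le S'$ entrywise for finite
matrices with non-negative off-diagonal entries, then $e^S\le e^{S'}$ entrywise.
To see this, add a large multiple of the identity and expand. In particular,
$P_{t,k}1_o\ge e^{-t\Deg(o)}1_o$ for $o\in X_k$, and hence
\begin{equation}\label{eq:hold}
P_{t,k}1_o\ge e^{-(t-r)\Deg(o)}P_{r,k}1_o,\qquad 0\le r\le t.
\end{equation}

\section{Dominated convergence of the Neumann resolvents}
The basic idea is to run through the exhaustion backwards and to follow the
energy of the running maximum. In this direction the forms decrease, which makes
the resulting estimates telescope.

\begin{lemma}[Running maximum]\label{lem:max}
Let $h,v_0,\dots,v_n$ be functions on $X$ with $v_k\le h$ outside of $X_k$. Put
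$M_{n+1}=h$, $M_k=\max\{v_k,M_{k+1}\}$ and $w_k=M_k-M_{k+1}$. Then $w_k\ge0$ is
supported in $X_k$ and
\[
-2\sum_{k=0}^n\langle L_kv_k,w_k\rangle\le Q_n(h).
\]
\end{lemma}

\begin{proof}
The statement on the support follows from $M_{k+1}\ge h$. If $w_k(x)>0$, then
$M_k(x)=v_k(x)$. As $M_k\ge v_k$ everywhere, this gives $L_kM_k(x)\le L_kv_k(x)$.
Therefore,
\[
Q_k(M_{k+1})=Q_k(M_k)-2\langle L_kM_k,w_k\rangle+Q_k(w_k)
\ge Q_k(M_k)-2\langle L_kv_k,w_k\rangle.
\]
Now sum over $k$, using $Q_k(M_{k+1})\le Q_{k+1}(M_{k+1})$ for $k<n$ and
$Q_0(M_0)\ge0$.
\end{proof}

\begin{theorem}[Maximal inequality for the resolvents]\label{thm:res}
Let $(b,c)$ be a graph over $(X,m)$ with an exhaustion $(X_k)$. Let $\alpha>0$,
$2\le p<\infty$ and $f\in\ell^p$. Then
\begin{equation}\label{eq:res}
\Big\|\sup_k|\alpha R_{\alpha,k}f|\Big\|_p\le\frac p{p-1}\|f\|_p
\end{equation}
and $R_{\alpha,k}f\to R_\alpha f$ dominatedly in $\ell^p$. No smaller constant
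is valid for all graphs.
\end{theorem}

\begin{proof}
For \eqref{eq:res} we may assume $f\ge0$. Fix $n$ and let
$v_k=\alpha R_{\alpha,k}f$ and $v=\max_{k\le n}v_k$. Note that $v\in C_c(X)$.
For $s\ge0$, we apply Lemma~\ref{lem:max} to the functions $v_k-s$ and $h=0$.
On $X_k$ we have
\[
-L_k(v_k-s)=\alpha(v_k-f)+sc/m\ge\alpha(v_k-f),
\]
so the lemma gives $\sum_k\langle v_k-f,w_k\rangle\le0$. Here
$w_k=N_k-N_{k+1}$, where $N_k=\max\{s,v_k,\dots,v_n\}$ and $N_{n+1}=s$.
Pointwise,
\[
2v_kw_k=2N_k(N_k-N_{k+1})\ge N_k^2-N_{k+1}^2.
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:level}
\sum_{x\in X}\big(v(x)^2-s^2\big)_+\,m(x)\le2\langle f,(v-s)_+\rangle,
\qquad s\ge0.
\end{equation}
If $p=2$, we take $s=0$. If $p>2$, we integrate \eqref{eq:level} against
$s^{p-3}\,ds$ and use
\[
\int_0^a(a^2-s^2)s^{p-3}\,ds=\frac{2a^p}{p(p-2)},\qquad
\int_0^a(a-s)s^{p-3}\,ds=\frac{a^{p-1}}{(p-1)(p-2)}.
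\]
In both cases,
\[
\|v\|_p^p\le\frac p{p-1}\langle f,v^{p-1}\rangle
\le\frac p{p-1}\|f\|_p\|v\|_p^{p-1}.
\]
Thus $\|v\|_p\le\frac p{p-1}\|f\|_p$, and letting $n\to\infty$ proves
\eqref{eq:res}.

By Theorem~\ref{thm:KMW}, we have $R_{\alpha,k}f\to R_\alpha f$ pointwise for
$f\in C_c(X)$. This extends to $f\in\ell^p$ because $C_c(X)$ is dense and the
resolvents are uniformly bounded. Together with \eqref{eq:res}, it gives
dominated convergence.

For the optimality, let $X=\N$, $m=1$, $c=0$ and $X_k=\{1,\dots,k\}$ for $k\ge1$,
and join consecutive integers by edges of weight $\beta$. As $\beta\to\infty$,
the operator $\alpha R_{\alpha,k}$ tends to the projection onto the constants on
$X_k$. Hence
\[
\alpha R_{\alpha,k}f(k)\to\frac1k\sum_{i=1}^kf(i).
\]
By Fatou's lemma, any constant valid in \eqref{eq:res} for all graphs is a bound
for this averaging operator on $\ell^p(\N)$. Its norm is $p/(p-1)$ by the sharp
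form of Hardy's inequality \cite[Theorem~326]{HLP52}.
\end{proof}

\begin{rem}
Estimate \eqref{eq:level} is an integrated form of the weak type inequality for
martingales, and the passage to \eqref{eq:res} follows Doob \cite{Doo53}. The
weak type inequality itself is false here, since by interpolation it would
contradict Theorem~\ref{thm:opt}(c). The case $p=2$ of \eqref{eq:res} can also
be obtained by the classical linearization method of Kolmogorov, Seliverstov and
Plessner, compare \cite{Ste61}.
\end{rem}

\section{Oscillation along the exhaustion}
We next show that a single scalar quantity controls the whole tail of the
sequence of resolvents. Fix $\alpha>0$ and $f\in\ell^2$ and put
\[
u_k=\alpha R_{\alpha,k}f+1_{X\setminus X_k}f,\qquad
\eps_j=\langle f,u_j-\alpha R_\alpha f\rangle.
\]
The second summand of $u_k$ vanishes once $X_k$ contains the support of $f$. By
Theorem~\ref{thm:KMW}, $\eps_j\to0$. For $\lambda>0$, the \emph{truncated
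variation} at $x$ is
\[
V_{\lambda,j}(x)=\sup_{j\le k_0<\dots<k_q}\ \sum_{i=1}^q
\big(|u_{k_i}(x)-u_{k_{i-1}}(x)|-\lambda\big)_+.
\]

\begin{theorem}[Oscillation estimates]\label{thm:osc}
For every graph and every exhaustion, we have $0\le\eps_j\le\|f\|^2$ and
\[
\Big\|\sup_{k\ge j}u_k-\inf_{k\ge j}u_k\Big\|\le2\sqrt{\eps_j},\qquad
\lambda\|V_{\lambda,j}\|_1\le\eps_j.
\]
In particular, the maximal number of successive jumps of size at least
$2\lambda$ in $(u_k(x))_{k\ge j}$, viewed as a function of $x$, has $\ell^1$
norm at most $\eps_j/\lambda^2$.
\end{theorem}

\begin{proof}
For $g\in\ell^2$, let $J_k(g)=\alpha^{-1}Q_k(g)+\|g-f\|^2$. The resolvent
equation reads $Q_k(u_k,g)=\alpha\langle f-u_k,g\rangle$. It implies
$J_k(u_k)=\|f\|^2-\langle f,u_k\rangle$ and
\begin{equation}\label{eq:square}
J_k(g)=J_k(u_k)+\alpha^{-1}Q_k(g-u_k)+\|g-u_k\|^2.
\end{equation}
Since $J_k\le J_{k+1}$, the minimal values $J_k(u_k)\in[0,\|f\|^2]$ increase.
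Thus $J_n(u_n)-J_j(u_j)$ increases to $\eps_j$, and $0\le\eps_j\le\|f\|^2$.

Let $T\colon\mathbb R\to\mathbb R$ be $1$-Lipschitz with $T(0)=0$, so that
$Q_k(T\circ g)\le Q_k(g)$. For $n>j$, define backwards
\[
g_n=u_n,\qquad a_k=g_{k+1}-u_k,\qquad g_k=u_k+T\circ a_k.
\]
By \eqref{eq:square},
\[
J_k(g_k)+\|a_k\|^2-\|T\circ a_k\|^2\le J_k(g_{k+1})\le J_{k+1}(g_{k+1}).
\]
Summing and using \eqref{eq:square} once more, we get
\begin{equation}\label{eq:T}
\|g_j-u_j\|^2+\sum_{k=j}^{n-1}\big(\|a_k\|^2-\|T\circ a_k\|^2\big)\le\eps_j.
\end{equation}
For $T(a)=\max\{a,0\}$ we have $g_j=\max_{j\le k\le n}u_k$, while
$T(a)=\min\{a,0\}$ yields the minimum. The first estimate follows as
$n\to\infty$.

Now let $T$ be the truncation to $[-\lambda/2,\lambda/2]$. Then
$a^2-T(a)^2\ge\lambda|a-T(a)|$ and $a_k-T\circ a_k=g_{k+1}-g_k$. Hence
\eqref{eq:T} gives $\lambda\sum_k\|g_{k+1}-g_k\|_1\le\eps_j$. Furthermore,
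$|g_k-u_k|\le\lambda/2$, so that $(|u_k-u_l|-\lambda)_+\le|g_k-g_l|$.
Consequently, every sum in the definition of $V_{\lambda,j}$ with $k_q\le n$ is
at most $\sum_k|g_{k+1}-g_k|$. Monotone convergence in $n$ gives the second
estimate.
\end{proof}

\begin{rem}
The functionals $J_k$ appear in the proof of Theorem~\ref{thm:KMW} in
\cite{KMW23}. The bound on the number of jumps is an analogue of L\'epingle's
inequality for martingales \cite{Lep76,Bou89}. For the truncated variation and
its relation to uniform approximation, see \cite{Loc13}.
\end{rem}

\section{Dominated convergence of the Neumann semigroups}
The maximal function of a heat flow is subharmonic wherever it exceeds the
initial datum. Carneiro and Svaiter \cite{CS13} used this fact in Euclidean
space to bound the energy of the maximal function. Combined with
Lemma~\ref{lem:max}, it controls all subgraphs at once.

\begin{theorem}[Maximal inequality for the semigroups]\label{thm:sg}
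Let $(b,c)$ be a graph over $(X,m)$ with an exhaustion $(X_k)$. Let
$f\in D(Q)$ and $\alpha,T>0$. Then
\begin{equation}\label{eq:sg}
\Big\|\sup_k\sup_{t\ge0}e^{-\alpha t}|P_{t,k}f|\Big\|^2
\le\|f\|^2+\frac1\alpha Q(f)
\end{equation}
and
\begin{equation}\label{eq:sgconv}
\lim_{k\to\infty}\Big\|\sup_{l\ge k}\,\sup_{0\le t\le T}|P_{t,l}f-P_tf|\Big\|=0.
\end{equation}
If $f$ is also bounded, for instance if $f\in C_c(X)$, then \eqref{eq:sgconv}
holds in $\ell^p$ for all $2\le p<\infty$.
\end{theorem}

\begin{proof}
As $Q(|f|)\le Q(f)$, we may assume $f\ge0$ in \eqref{eq:sg}. Let
$v_k=\sup_{t\ge0}e^{-\alpha t}P_{t,k}f$. Suppose that $v_k(x)>f(x)$. Then
$x\in X_k$ and the supremum at $x$ is attained at some $t>0$. The time
derivative vanishes there, so $g=e^{-\alpha t}P_{t,k}f$ satisfies
$(L_k+\alpha)g(x)=0$. Since $v_k\ge g$ with equality at $x$, it follows that
$(L_k+\alpha)v_k(x)\le0$.

We apply Lemma~\ref{lem:max} with $h=f$. Wherever $w_k>0$, we have $M_k=v_k>f$.
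Hence
\[
Q(f)\ge2\alpha\sum_{k=0}^n\langle M_k,M_k-M_{k+1}\rangle
\ge\alpha\big(\|M_0\|^2-\|f\|^2\big).
\]
Letting $n\to\infty$ proves \eqref{eq:sg}.

For arbitrary $f\in D(Q)$ and $x\in X_k$, we have
\[
m(x)|\partial_tP_{t,k}f(x)|=|Q_k(P_{t,k}f,1_x)|\le Q(f)^{1/2}Q(1_x)^{1/2}.
\]
Thus the convergence $P_{t,k}f(x)\to P_tf(x)$ from Theorem~\ref{thm:KMW} is
uniform on $[0,T]$. Now \eqref{eq:sgconv} follows from \eqref{eq:sg} and
Lebesgue's theorem. The function in \eqref{eq:sgconv} is at most
$2\|f\|_\infty$, which gives the last statement.
\end{proof}

\section{Growing graphs}
In this section we develop a method for constructing counterexamples. From now
on, $c=0$ and
\[
P^*f=\sup_k|P_{1,k}f|.
\]
We also use this notation for finite graphs, whose exhaustions we regard as
finite sequences. The method allows us to increase weights and masses freely
and to observe each new mass at a time of our choice. We start with two
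standard facts.

\begin{lemma}\label{lem:laplace}
Consider a sequence of finite graphs with vertices $o$ and $x$ such that
$m(o)/m(x)$ stays bounded. Suppose that, for all $\alpha>0$, the values
$R_\alpha1_o(x)$ converge to $\int_0^\infty e^{-\alpha t}\phi(t)\,dt$, where
$\phi$ is bounded and continuous. Then $P_t1_o(x)\to\phi(t)$ locally uniformly
in $t>0$.
\end{lemma}

\begin{proof}
The functions $t\mapsto P_t1_o(x)$ take values in $[0,1]$. By the spectral
theorem, their derivatives are bounded by $(m(o)/m(x))^{1/2}/t$. The claim
follows from the Arzel\`a--Ascoli theorem and the uniqueness of Laplace
transforms.
\end{proof}

The next lemma is a matrix form of the classical description of passage times
of birth-death chains \cite{KM59,Kei71}.

\begin{lemma}\label{lem:path}
Let $A$ be a positive definite tridiagonal $q\times q$ matrix and let $M\ge0$ be
diagonal. There is a random variable $\tau\ge0$ with
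\[
\E\tau=\tr(A^{-1}M),\qquad\Var\tau=\tr\big((A^{-1}M)^2\big)
\]
such that $(A+\alpha M)^{-1}(1,q)=A^{-1}(1,q)\,\E e^{-\alpha\tau}$ for all
$\alpha\ge0$.
\end{lemma}

\begin{proof}
The cofactor of a corner entry of a tridiagonal matrix does not involve the
diagonal. By Cramer's rule,
\[
(A+\alpha M)^{-1}(1,q)=\frac{A^{-1}(1,q)}{\det(1+\alpha A^{-1}M)}.
\]
The eigenvalues of $A^{-1}M$ are non-negative. Let $\tau$ be a sum of
independent exponential variables whose means are the non-zero eigenvalues.
\end{proof}

\begin{definition}
A \emph{growing graph} is a finite sequence $(b_i,m_i)_{i\ge0}$ of connected
graphs on a finite set $V$ with a root $o$ in which every step is of one of two
kinds.
\begin{itemize}
\item In an \emph{edge step}, $b_i\ge b_{i-1}$ and $m_i=m_{i-1}$.
\item In a \emph{mass step}, $b_i=b_{i-1}$ and $m_i=m_{i-1}+\mu_i1_{x_i}$ for
some $x_i\ne o$ and $\mu_i>0$.
\end{itemize}
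A mass step \emph{attains} $h\ge0$ if there is $t\in(0,1)$ such that
$P^\theta_t1_o(x_i)>h$ for all $\theta\in[1/2,1]$. Here $P^\theta_t$ is the
semigroup of $b_i$ over $(V,m_{i-1}+\theta\mu_i1_{x_i})$.
\end{definition}

By connectedness, every mass step attains $0$.

\begin{lemma}[Realization by induced subgraphs]\label{lem:real}
Consider a growing graph whose mass steps attain the numbers $h_i$. Then there
are a finite graph containing $o$, an exhaustion with $o\in X_0$ and disjoint
sets $A_i$ such that
\[
m(A_i)=\mu_i/2\qquad\text{and}\qquad P^*1_o>h_i\quad\text{on }A_i
\]
for every mass step $i$. The measure of $o$ is unchanged, and $\Deg(o)$ is twice
its final value in the growing graph.
\end{lemma}

\begin{proof}
\emph{Step 1: Replacing masses by paths.} Let $K$ be a large even integer and
let $H_l=\sum_{r=1}^l1/r$. We keep the measure $m_0$ on $V$ and keep the edge
steps. A mass step with data $x,\mu,t,h$ is replaced by $K$ stages. Put $z_0=x$.
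At stage $l=1,\dots,K$, we add a vertex $z_l$ of measure $\mu/K$ and raise the
weights to
\[
b(z_r,z_{r+1})=\frac{\beta\mu}K(l-r)^2\quad\text{for }0\le r<l,
\qquad\text{where }\beta=\frac{H_K}{1-t}.
\]
After stage $K$, this path is left unchanged.

Let $B$ be the Laplacian on $\{z_1,\dots,z_l\}$ at stage $l$ with a Dirichlet
condition at $x$. Number these vertices by $a=1,\dots,l$, starting from the tip
$z_l$. The edge leading from $a$ towards $x$ has weight $\beta\mu a^2/K$, so
\[
B^{-1}(a,a')=\frac1\beta\sum_{r=\max\{a,a'\}}^l\frac1{r^2}
\le\frac2{\beta\max\{a,a'\}}.
\]
Consequently,
\begin{equation}\label{eq:traces}
\tr B^{-1}=(1-t)\frac{H_l}{H_K},\qquad
\|B^{-1}\|^2\le\tr B^{-2}\le\frac{8H_K}{\beta^2}\le\frac8{H_K}.
\end{equation}

Let $U=R_\alpha1_o$ for the graph present at some stage. On each attached path,
$(B+\alpha)U=U(x)B1$. The flux from $x$ into the path is therefore
\[
b(x,z_1)(U(x)-U(z_1))=\alpha\sum_{r=1}^lU(z_r)m(z_r)
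=\alpha U(x)\big\langle(1+\alpha B^{-1})^{-1}1,1\big\rangle.
\]
In the equation for $U$ on $V$, the path thus acts as an extra mass at $x$. By
\eqref{eq:traces}, this mass differs from $l\mu/K$ by at most
$\alpha\mu(8/H_K)^{1/2}$.

Now fix a mass step and consider its stage $l$, where $K\to\infty$ and
$l/K\to\theta\in[1/2,1]$. The preceding paragraph applies to the current path
and to all earlier ones. Hence $U$ converges on $V$ to the resolvent of
$P^\theta$ applied to $1_o$. By Lemma~\ref{lem:laplace},
$P_r1_o(x)\to P^\theta_r1_o(x)$ locally uniformly in $r>0$.

Since $B1$ is supported at $z_1$, Lemma~\ref{lem:path} with $A=B$ and $M$ the
identity gives $U(z_l)=U(x)\E e^{-\alpha\tau}$. Inverting the Laplace transform,
\[
P_11_o(z_l)=\E\big[P_{1-\tau}1_o(x);\ \tau\le1\big].
\]
By \eqref{eq:traces}, $\tau\to1-t$ in probability. Therefore,
$P_11_o(z_l)\to P^\theta_t1_o(x)>h$. By compactness of $[1/2,1]$, we can fix $K$
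such that, for every mass step and every $l>K/2$, we have $P_11_o(z_l)>h$ at
stage $l$. We let $A_i$ consist of these vertices $z_l$.

\emph{Step 2: Replacing weights by vertices.} We now have a finite sequence of
connected graphs with increasing vertex sets, increasing weights and a fixed
measure. Whenever the weight between two vertices $y$ and $z$ increases by
$d>0$, we introduce a new vertex of measure $\eta$ and join it to $y$ and to $z$
with weight $2d$. The initial weights count as increases from zero, and no
other edges are used. Let $X_k$ consist of the old vertices present at the
$k$-th stage and the new vertices introduced up to that stage. This is an
exhaustion of a finite graph.

For $U=R_{\alpha,k}1_o$, the value at a new vertex is
$2d(U(y)+U(z))/(4d+\alpha\eta)$. The flux from $y$ into this vertex is thus
$d(U(y)-U(z))+O(\eta)$. Hence, as $\eta\to0$, the function $U$ converges on the
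old vertices to the resolvent of the $k$-th stage applied to $1_o$. By
Lemma~\ref{lem:laplace}, the finitely many strict inequalities from Step~1
persist for small $\eta$.
\end{proof}

\section{Optimality}
We apply Lemma~\ref{lem:real} to a star and to a path, and then glue the
resulting finite graphs together. Note that multiplying $b$ and $m$ by the same
constant does not change the Laplacians.

\begin{example}[A star]\label{ex:star}
For every $I\in\N$, there is a finite graph with an exhaustion such that
$m(o)=1$ and $P^*1_o>1/20$ on a set of measure $I/2$.

Let $V=\{o,x_1,\dots,x_I\}$ with $m_0=1$ and edges $b_0(o,x_i)=1/I$. For
$i=1,\dots,I$ in turn, raise $b(o,x_i)$ to $2^i$ and then add mass $1$ at $x_i$.
During this mass step, the associated Markov chain jumps from $x_i$ to $o$ at
rate at least $2^{i-1}$ and leaves $o$ at rate at most $2^{i+1}$. For $t=2^{-i}$
we obtain
\[
P^\theta_t1_o(x_i)\ge(1-e^{-1/2})e^{-2}>1/20,
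\]
and Lemma~\ref{lem:real} applies.
\end{example}

In the second example, an absorbing point moves along a path towards the root,
while masses are placed in front of it on $n$ different scales.

\begin{example}[A path]\label{ex:path}
Let $n>256$, let $N\ge2^n$ be a power of two and let $\gamma=e^{-12}/24$. There
is a finite graph with an exhaustion such that $m(o)=1$, $\Deg(o)=2\sqrt n$ and
\begin{equation}\label{eq:lower}
\|P^*1_o\|_p^p\ge\frac{\gamma^p}{4\sqrt n}\sum_{j=0}^{n-1}(2^{-j}N)^{2-p},
\qquad1\le p<\infty.
\end{equation}

Put $w=n^{-1/2}$ and $\delta=1/(2n)$, and let $\eta>0$ be small. Let
$V=\{0,\dots,N\}\cup\{o\}$ with $b(y,y+1)=1$ and $b(N,o)=1/N$. Initially,
$m(o)=w/N$ and $m=\eta$ elsewhere, so that $\Deg(o)=1/w$. For $s=0,\dots,N-1$ in
turn, we perform the following mass steps.
\begin{itemize}
\item Add mass $1/\eta$ at $s$.
\item For each $j\in\{0,\dots,n-1\}$ such that $2^j$ divides $s$, in decreasing
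order of $j$, add mass $\delta2^{-j}$ at $s+2^j$.
\end{itemize}
We claim that, for small $\eta$, each step of the second kind attains
$\gamma2^j/N$.

Fix such a step and $\theta\in[1/2,1]$, and let $x=s+2^j$. Put
$Z=\{s+1,\dots,N,o\}$. Apart from $\eta$, the measure on $Z$ consists of $m(o)$
and, for each $i=j,\dots,n-1$, one mass of size at most $\delta2^{-i}$ at the
least multiple of $2^i$ exceeding $s$. Let $M$ be the diagonal matrix of these
masses. None of them lies strictly between $s$ and $x$. Let $A$ be the matrix of
the energy form on functions supported in $Z$. It is tridiagonal and
\[
A^{-1}(y,z)=\min\{d(y),d(z)\},\qquad\text{where }d(y)=y-s\text{ for }y\ne o
\text{ and }d(o)=2N-s.
\]

Let $U$ be the resolvent of $P^\theta$ applied to $1_o$. From
$\alpha\sum_yU(y)m(y)=m(o)$ we see that $U(s)\to0$ as $\eta\to0$. Hence $U$
converges on $Z$ to $m(o)(A+\alpha M)^{-1}1_o$. Extended by zero at $s$, this
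limit is linear between $s$ and $x$. As $A^{-1}(s+1,o)=1$, Lemma~\ref{lem:path}
gives
\begin{equation}\label{eq:limit}
\int_0^\infty e^{-\alpha r}P^\theta_r1_o(x)\,dr\longrightarrow
\frac{w2^j}N\,\E e^{-\alpha\tau}\qquad\text{as }\eta\to0.
\end{equation}
The same holds if $\theta$ varies with $\eta$ and converges.

We now estimate the moments of $\tau$. Assign the scale $\rho=2^i$ to the mass
with index $i$ and the scale $\rho=2N$ to the mass at $o$. The scales are
distinct powers of two, and $d\le\rho$ at the location of each mass. Write the
masses as $a_\rho/\rho$. Then $a_\rho\le\delta$, except that $a_{2N}=2w$.
Therefore, $\E\tau\le1/2+2w$ and
\[
\Var\tau\le\sum_{\rho,\rho'}a_\rho a_{\rho'}
\min\Big\{\frac\rho{\rho'},\frac{\rho'}\rho\Big\}
\le3\sum_\rho a_\rho^2\le3(n\delta^2+4w^2)\le13w^2.
\]
Let $t_0$ be the value of $\E\tau$ for $\theta=1$. For every $\theta$ we have
$|\E\tau-t_0|\le\delta\le w$, and so $\E(\tau-t_0)^2\le14w^2$. Put $t=t_0+6w$.
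Then $t\le1/2+8w<1$. By Chebyshev's inequality, $\tau$ lies in
$J=[\max\{0,t-12w\},t]$ with probability at least $22/36>1/2$.

By \eqref{eq:limit}, the continuity theorem for Laplace transforms and
compactness in $\theta$, we have
\[
\int_JP^\theta_r1_o(x)\,dr>\frac{w2^j}{2N}
\]
for all small $\eta$ and all $\theta\in[1/2,1]$. By \eqref{eq:hold}, the
integral is at most $12we^{12}P^\theta_t1_o(x)$. This proves the claim.

Finally, we apply Lemma~\ref{lem:real} and multiply $b$ and $m$ by $N/w$. There
are $2^{-j}N$ steps with index $j$. Together they give a set of measure
$\frac\delta{2w}(2^{-j}N)^2$ on which $P^*1_o>\gamma2^j/N$. These sets are
disjoint, which proves \eqref{eq:lower}.
\end{example}

For $p=2$, estimate \eqref{eq:lower} reads $\|P^*1_o\|^2\ge\gamma^2Q(1_o)/8$,
while $Q(1_o)/\|1_o\|^2=2\sqrt n$ is arbitrarily large. Up to a constant factor,
the energy term in \eqref{eq:sg} is therefore needed already at the single time
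$t=1$.

\begin{theorem}[Failure of domination]\label{thm:opt}
Each of the following occurs for some locally finite graph without killing term
and some exhaustion.
\begin{itemize}
\item[\textup{(a)}] There is a set $E$ with $m(E)=1$ such that $P^*1_E>1/60$ on
a set of infinite measure. In particular, $P^*1_E\notin\ell^p$ for all
$p<\infty$.
\item[\textup{(b)}] There is a function $f$ with $f\in D(L^\sigma)$ for all
$0\le\sigma<1/2$ and $P^*f\notin\ell^2$.
\item[\textup{(c)}] There is a vertex $o$ such that, for all $1\le p<2$ and
$\alpha>0$, neither $P^*1_o$ nor $\sup_kR_{\alpha,k}1_o$ belongs to $\ell^p$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G_1,G_2,\dots$ be finite graphs from the examples above, with roots $o_i$
and maximal operators $P_i^*$. We join $o_i$ to $o_{i+1}$ by an edge of weight
$\min\{m(o_i),m(o_{i+1})\}/2$. We exhaust the resulting graph by running through
the exhaustions of $G_1,G_2,\dots$ one after another. The new edges increase
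$\Deg(o_i)$ by at most $1$. The comparison principle from Section~2 thus gives
\begin{equation}\label{eq:glue}
P^*1_{o_i}\ge e^{-1}P_i^*1_{o_i}\qquad\text{on }G_i.
\end{equation}

(a) Take $G_i$ from Example~\ref{ex:star} with $I=2^{i+1}$ and multiply its
weights and its measure by $2^{-i}$. Then $E=\{o_1,o_2,\dots\}$ has measure $1$.
By \eqref{eq:glue}, each $G_i$ contains a set of measure $1$ on which
$P^*1_E>1/(20e)>1/60$.

(b) Take $G_i$ from Example~\ref{ex:path} with $n=4^{i+4}$ and $N=2^n$, and let
$f=\sum_i2^{-i/2}1_{o_i}$. The spectral measure of $1_{o_i}$ is a probability
measure with mean $\Deg(o_i)\le2^{i+6}$. For $\sigma<1/2$, Jensen's inequality
gives $\|L^\sigma1_{o_i}\|\le2^{(i+6)\sigma}$. Hence the series for $f$
converges in $D(L^\sigma)$. On the other hand, \eqref{eq:lower} and
\eqref{eq:glue} show that each $G_i$ contributes at least $4\gamma^2e^{-2}$ to
$\|P^*f\|^2$.

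(c) Let $\beta_i=e^{-35}2^{1-i}/(i-1)!$ and take $G_i$ from
Example~\ref{ex:path} with $n=289$ and $N=N_i\ge\beta_i^{-i}$. The roots have
measure $1$ and degree at most $35$, and consecutive roots are joined with
weight $1/2$. Comparison along the path $o_1,\dots,o_i$ gives
$P_{1,k}1_{o_1}\ge\beta_i1_{o_i}$ whenever $o_i\in X_k$. Therefore,
$P_{2,k}1_{o_1}\ge\beta_iP_{1,k}1_{o_i}$. By \eqref{eq:lower} and
\eqref{eq:glue},
\[
\Big\|\sup_kP_{2,k}1_{o_1}\Big\|_p^p
\ge\frac{(\gamma/e)^p}{68}\,\beta_i^pN_i^{2-p}.
\]
For $p<2$, the right-hand side tends to infinity with $i$. After doubling all
weights, we have $P^*1_o\notin\ell^p$ for $o=o_1$. Finally, \eqref{eq:hold}
yields
\[
R_{\alpha,k}1_o\ge\int_1^\infty e^{-\alpha t}P_{t,k}1_o\,dt
\ge\frac{e^{-\alpha}}{\alpha+\Deg(o)}P_{1,k}1_o,
\]
which gives the statement for the resolvents.
\end{proof}

\begin{rem}
By interpolation, the strong convergence in Theorem~\ref{thm:KMW} holds in
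$\ell^p$ for all $1<p<\infty$. The thresholds $p=2$ and $\sigma=1/2$ thus appear
only at the level of dominated convergence.
\end{rem}

\end{document}
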